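\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\HH{{\mathbf H}}
\def\cF{{\mathcal F}}
\def\Hom{{\rm Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\bproof{\noindent{\it Proof.} }
\def\eproof{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf The Number of Weakly and Non-Weakly Regular\\ Cubic Bent Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every odd prime $p$ we show that there are $p^{n^3/24+o(n^3)}$ bent functions of degree at most three on $\F_p^n$. The same formula counts the weakly regular ones and the non-weakly regular ones. Thus, on the logarithmic scale, the classical constructions already give the full number of cubic bent functions. We also show that $\F_p^n$ has $p^{n^3/6+o(n^3)}$ quadratic permutations. Both results follow from a structure theorem for families of affine spaces of nonsingular matrices, proved with the polynomial Freiman--Ruzsa theorem.

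{\it Keywords:} Cubic bent function, Non-weakly regular, Enumeration, Quadratic permutation, Spaces of matrices, Entropy.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and put $\epsilon_p=e^{2\pi i/p}$. A function $f:\F_p^n\to\F_p$ is {\it bent} if all its Fourier coefficients
\[ \widehat f(b)=\sum_{x\in\F_p^n}\epsilon_p^{f(x)-b\cdot x} \]
have absolute value $p^{n/2}$. Then $p^{-n/2}\widehat f(b)$ is a $p$-th root of unity times a factor $\zeta(b)\in\{\pm1,\pm i\}$, see \cite{ksw}. The function is {\it weakly regular} if $\zeta$ is constant. \c Ce\c smelio\u glu, McGuire and Meidl \cite{cmm} found the first infinite families that are not weakly regular, by gluing near-bent functions with disjoint Fourier supports.

How many bent functions of either kind are there, and how much do such constructions miss? For unrestricted degree, the lower bounds for the logarithm of the count have order $np^{n/2}$ \cite{ptt,po}. The upper bounds are exponentially larger; see \cite{pot,fjl} for the binary case. Quadratic bent functions are counted by the nonsingular symmetric matrices. To our knowledge, the leading term of the logarithm was not known for any higher degree. Cubic bent functions are already very varied \cite{pp,ck}, and no classification is in sight. We determine the leading term for degree three.

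\begin{theorem}\label{main}
The number of bent functions $\F_p^n\to\F_p$ of algebraic degree at most three is
\[ p^{\,n^3/24+o(n^3)}\qquad(n\to\infty). \]
The same formula holds for the weakly regular ones, and for the non-weakly regular ones.
\end{theorem}

There are $p^{n^3/6+O(n^2)}$ functions of degree at most three. Hence almost none of them is a sum of three cubic bent functions. The same proof gives a second count.

\begin{theorem}\label{perm}
The number of permutations of $\F_p^n$ of algebraic degree at most two is $p^{\,n^3/6+o(n^3)}$.
\end{theorem}

The lower bounds come from standard constructions, and the upper bounds are the new part. Their closest relative is the theorem of Quinlan \cite{q} and de Seguins Pazzis \cite{dsp}, extending Gerstenhaber \cite{g}, that an affine space of nonsingular $n\times n$ matrices has dimension at most $\binom n2$. Here we must {\it count} affine spaces of dimension at most $n$, and the family of these has no evident linear structure. We extract one with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt1,ggmt2}. The idea of applying that theorem where entropy increments have stabilized appears in work on Reed--Muller codes \cite{assv}. Conditioning on a few random values to gain near independence is a standard device, see \cite{rt}.

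Section \ref{s2} gives the constructions and reduces the upper bounds to Theorem \ref{str}, a statement about matrices. Section \ref{s3} places a large part of the family in a linear space. Section \ref{s4} shows that if this space is too big, then it has a piece with few relations of low rank. In Section \ref{s5} a moment computation on that piece produces a singular matrix.

\section{Cubic bent functions and spaces of matrices}\label{s2}

The next lemma is elementary; for bent functions compare \cite[Section 3]{ck}.

\begin{lemma}\label{hess}
A map $\psi:\F_p^n\to\F_p^n$ of degree at most two is a permutation if and only if its Jacobian matrix $J(x)$ is nonsingular for all $x\in\F_p^n$. A function $f$ of degree at most three is bent if and only if its Hessian matrix is nonsingular for all $x\in\F_p^n$.
\end{lemma}
\bproof The first claim follows from $\psi(x+a)-\psi(x-a)=2J(x)a$. Next, $f$ is bent if and only if $x\mapsto f(x+a)-f(x-a)$ is balanced for all $a\neq0$. This function is $2\nabla f(x)\cdot a$ plus a constant. In odd characteristic, a polynomial of degree at most two is balanced exactly when it has no critical point. The gradient of $\nabla f(x)\cdot a$ is the Hessian applied to $a$. \eproof

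{\it Example 1.} There are $p^{m^3/6+O(m^2)}$ triangular permutations $\psi(y)=(y_i+q_i(y_1,\dots,y_{i-1}))_{i\le m}$ with quadratic $q_i$. For any cubic $c$, the Maiorana--McFarland function $z\cdot\psi(y)+c(y)$ is weakly regular bent. In odd dimension add the square of a new variable. This gives $p^{n^3/24+O(n^2)}$ weakly regular bent functions.

\medskip
{\it Example 2.} Let $\nu$ be a nonsquare and $Q_k(w)=k(w_1^2+\nu w_2^2)+2\nu w_1w_2$ for $k\in\F_p$. The near-bent functions $Q_k(w)+kz$ have disjoint Fourier supports. Gluing them as in \cite{cmm} gives the cubic bent function $Q_y(w)+yz$ in four variables. The discriminants $\nu(k^2-\nu)$ include squares and nonsquares, because the quadratic character of $k^2-\nu$ sums to $-1$. So this function is not weakly regular. Its direct sums with the functions of Example 1 give $p^{n^3/24+O(n^2)}$ non-weakly regular bent functions.

\medskip
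We treat symmetric and general matrices together. A {\it frame} of {\it size} $s$ is a space $E$ with two {\it sides} $E_1,E_2$ of dimension $s$, of one of two types:
\begin{itemize}
\item type $\kappa=2$, where $E=E_1=E_2$;
\item type $\kappa=1$, where $E=E_1\oplus E_2$.
\end{itemize}
A {\it form} is a symmetric bilinear form on $E$. In type 1 we require it to vanish on $E_1\times E_1$ and $E_2\times E_2$, so it is an arbitrary $s\times s$ matrix. Unless stated otherwise, vectors lie in one of the sides and subspaces are spanned by such vectors. We write $ua$ for the functional $u(a,\cdot)$.

For a space $U$ of forms and a subspace $C$, put
\[ U_C=\{u\in U: uC=0\},\qquad c_U(C)=\dim U-\dim U_C. \]
We regard $U_C$ also as a space of forms on $E/C$. The space of restrictions to $F\times F'$ is written $U|_{F\times F'}$.

Extend scalars to $\overline\F_p$. For a given side, let $d_U(j)$ be the least dimension of $U_A$, where $A$ ranges over the $j$-dimensional subspaces of that side. The minimum is attained for generic $A$. Put $d_U(j)=0$ for $j\ge s$. The {\it excess} of $U$ is
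\[ e(U)=\max_{j\ge0}\,\bigl(d_U(j)-b(s,j)\bigr),\qquad b(s,j)=\frac{\max(s-\kappa j,0)^2}{2\kappa}, \]
maximized also over the two sides. Note that $0\le e(U)\le s^2$. Replacing $U$ by a subspace of codimension $c$, or by $U_C$ on $E/C$ with $c_U(C)=c$, lowers the excess by at most $c$.

\begin{theorem}\label{str}
Let $G$ be a form on a frame of size $n$. Let $\cF$ be a nonempty set of linear maps $T$ from $V=\F_p^n$ to the forms, such that $G+T(x)$ is nondegenerate for all $T\in\cF$ and $x\in V$. Then there is a space $U$ with $e(U)=o(n^2)$ such that some coset of $\Hom(V,U)$ contains at least $p^{-o(n^3)}|\cF|$ members of $\cF$. The error terms are uniform in $G$ and $\cF$.
\end{theorem}

\noindent{\it Proof of Theorems \ref{main} and \ref{perm}.} The examples give the lower bounds. For the upper bounds, fix all terms below the top degree, which can be done in $p^{O(n^2)}$ ways. The Hessian ($\kappa=2$) or the Jacobian ($\kappa=1$) is then $G+T(x)$. Here $T$ determines the top terms and satisfies $T(x)a=T(a)x$. By Lemma \ref{hess}, Theorem \ref{str} applies.

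It remains to bound the dimension of the space of $T\in\Hom(V,U)$ with this symmetry. Take a generic basis $a_1,\dots,a_n$ over $\overline\F_p$. If $T(a_1)=\dots=T(a_j)=0$, then $T(a_{j+1})\in U_{\langle a_1,\dots,a_j\rangle}$. So the dimension is at most
\[ \sum_{j<n}d_U(j)\le ne(U)+\sum_{j<n}b(n,j)=\frac{n^3}{6\kappa^2}+o(n^3). \]
\eproof

\section{Linear structure from entropy}\label{s3}

Suppose that Theorem \ref{str} fails for infinitely many $n$, and fix a nonprincipal ultrafilter on these $n$. From now on every object is a sequence indexed by $n$, and limits and estimates refer to this ultrafilter. We write $\Omega(n)$ for a quantity that is at least $cn$ for a constant $c>0$. A nonnegative quantity is thus either $o(n)$ or $\Omega(n)$. We use the {\it diagonal argument}: if for each $\varepsilon>0$ some sequence has a property up to an error $\varepsilon$, then one sequence has it up to an error $o(1)$. A statement proved for every sequence of choices holds uniformly in the choices.

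Logarithms and entropies $\HH$ are to base $p$. The {\it deficiency} of a random element $X$ of a finite set $S$ is $\log|S|-\HH(X)$. We use two standard facts.
\begin{itemize}
\item[(D1)] Let $S$ be an affine space and $W$ a subspace of directions. The deficiency of $X$ is that of $X\bmod W$ plus the average deficiency of $X$ within its coset of $W$.
\item[(D2)] If $X$ has deficiency $d$ and lies with probability $q$ in a set of density $p^{-t}$, then $qt\le d+1$.
\end{itemize}

For random variables in an $\F_p$-space put $d[X;Y]=\HH(X'-Y')-\frac12\HH(X)-\frac12\HH(Y)$, where $X',Y'$ are independent copies. We need two published results.
\begin{itemize}
\item[(BSG)] \cite[Lemma A.2]{ggmt1}. If $Z=X+Y$, then the mean over $z$ of $d[(X|Z=z);(Y|Z=z)]$ is at most $3I(X:Y)+2\HH(Z)-\HH(X)-\HH(Y)$.
\item[(PFR)] \cite[Theorem 1.3]{ggmt2}. There is a subspace $W$ whose uniform distribution is at distance $O(d[X;Y])$ from $X$. The constant depends only on $p$.
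\end{itemize}
The distance in (PFR) equals $\HH(X\bmod W)+\frac12(\dim W-\HH(X))$, and it is at least $\frac12|\dim W-\HH(X)|$. So both $\HH(X\bmod W)$ and $|\dim W-\HH(X)|$ are $O(d[X;Y])$.

Let $T$ be a random linear map between finite $\F_p$-spaces. Let $x_0,x_1,\dots$ be uniform points of its domain, independent of each other and of $T$. Put
\[ P_j=(x_i,T(x_i))_{1\le i\le j},\qquad h_j=\HH(T(x_0)\mid P_j,x_0). \]
The sequence $h_j$ is nonincreasing.

\begin{lemma}\label{lin}
Let $\delta=h_{j-1}-h_{j+1}$. There is a subspace $W$, depending only on $P_j$, with the following properties given $P_j$ and $x_0$. The average entropy of $T(x_0)\bmod W$ is $O(\delta)$, and the average deficiency of $T(x_0)$ in its coset of $W$ is $O(\delta)$. In particular $\E\dim W=h_j+O(\delta)$.
\end{lemma}
\bproof Let $x,z$ be new uniform points. Apply (BSG) to $T(x)$ and $T(z-x)$, given $P_{j-1},x,z$. On average the three entropies equal $h_{j-1}$, and the mutual information is $h_{j-1}-h_j\le\delta$. Put $Q=(P_{j-1},z,T(z),x)$. By (PFR) there is a subspace $W=W(Q)$ with
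\[ \HH(T(x)\bmod W\mid Q)=O(\delta),\qquad \E\dim W=h_j+O(\delta). \]
For a further uniform point $y$ we have $\HH(T(x+y)\mid Q,y)=h_j$, and
\begin{align*}
\HH(T(x+y)\mid Q,y,\,T(x+y)\bmod W)&\ge\HH(T(x)\mid Q,y,T(y),\,T(x)\bmod W)\\
&\ge h_{j+1}-O(\delta).
\end{align*}
This gives both bounds with $x_0=x+y$, which is independent of $Q$ and $T$. Finally, $(P_{j-1},z,T(z))$ is distributed as $P_j$, and $x$ is independent of it and of $T$. For each value of $P_j$ choose the $x$ that minimizes the sum of the two quantities. \eproof

The first application says that large kernels are caused by zero blocks.

\begin{lemma}\label{block}
Let $U$ be a space of forms on a frame of size $s\le n$. Suppose that for some fixed $r$,
\[ \sum_{a\in E_1^r}p^{-c_U(\langle a_1,\dots,a_r\rangle)}\ge p^{rw},\qquad w=\Omega(n). \]
Then there are $F\subseteq E_1$ and $F'\subseteq E_2$ with $\dim F+\dim F'\ge s+\Omega(n)$ and $\dim U|_{F\times F'}=o(n^2)$.
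\end{lemma}
\bproof The sum is the mean of $|\{a\in E_1:ua=0\}|^r$ over $u\in U$. By H\"older's inequality the hypothesis also holds with $K=\lfloor\sqrt n\rfloor$ in place of $r$. Choose $L\in\Hom(\F_p^K,E_1)$ with probability proportional to $p^{-c_U({\rm im}\,L)}$. Then $\HH(L)-\E\,c_U({\rm im}\,L)\ge Kw$.

Define $P_j$ and $h_j$ for $L$. Put $A_j=\langle L(x_1),\dots,L(x_j)\rangle$ and $\ell_j=\E\dim U_{A_j}L(x_0)$. Then $\sum h_j=\HH(L)$ and $\sum\ell_j=\E\,c_U({\rm im}\,L)$. The terms with $j\ge2K$ are negligible. So $h_j-\ell_j\ge w/4$ for $\Omega(K)$ indices $j<2K$, and one of these has $h_{j-1}-h_{j+1}=O(\sqrt n)$.

Lemma \ref{lin} gives a subspace $F$. With probability $\Omega(1)$ the vector $a=L(x_0)$ satisfies $\dim U_{A_j}a\le\dim F-w/10$. By (D2) we can fix $P_j$ and a coset of $F$ in which such vectors have density $p^{-O(\sqrt n)}$. Enlarge $F$ by one vector so that it contains this coset. We obtain $U'=U_{A_j}$ and a set $X\subseteq F$ of density $p^{-O(\sqrt n)}$ on which $\dim U'a\le d:=\dim F-w/10$.

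Now let $a,a',a_1,a_2,\dots$ be uniform in $F$, and put $U^{(i)}=U'_{\langle a_1,\dots,a_i\rangle}$. Choose $i$ between $n^{2/3}$ and $2n^{2/3}$ with $\E\dim U^{(i)}a-\E\dim U^{(i+1)}a=O(n^{1/3})$, and write $U''=U^{(i)}$. By Chebyshev's inequality $a'+\langle a_1,\dots,a_i\rangle$ meets $X$ with probability $1-o(1)$, and then $\dim U''a'\le d$. Since $U''_{\langle a-a'\rangle}a\subseteq U''a\cap U''a'$, we have
\[ \E\dim\bigl((U''a+U''a')/U''a'\bigr)=O(n^{1/3}). \]
Fix $a',a_1,\dots,a_i$ so that $\dim U''a'\le d$ and this estimate holds on average over $a$. Let $F'\subseteq E_2$ be the annihilator of $U''a'$. At least half of the $a\in F$ satisfy $\dim U''|_{\langle a\rangle\times F'}=O(n^{1/3})$, and these vectors span $F$. Hence $\dim U''|_{F\times F'}=O(n^{4/3})$. As $U''$ has codimension $o(n^2)$ in $U$, the lemma follows. \eproof

We return to $\cF$. Call a subfamily {\it large} if it has at least $p^{-o(n^3)}|\cF|$ members. By the diagonal argument there is a large subfamily $\cF_0$, contained in a coset of $\Hom(V,U_0)$, for which $\lim\dim U_0/n^2$ is as small as possible. Since we have a counterexample,
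\begin{equation}\label{bad} e(U_0)=\Omega(n^2). \end{equation}

\begin{lemma}\label{full}
Let $T$ be uniform in a large subfamily of $\cF_0$, and let $\gamma>0$. Then $h_{\lfloor\tau n\rfloor}\ge\dim U_0-\gamma n^2$ for some constant $\tau>0$.
\end{lemma}
\bproof Otherwise $h_k<\dim U_0-\gamma n^2$ for some $k=o(n)$ with $k\ge\sqrt n$. Choose $k<j\le2k$ with $h_{j-1}-h_{j+1}=O(n^{3/2})$. After subtracting a fixed member of $\cF_0$ from $T$, Lemma \ref{lin} gives $W\subseteq U_0$ with $\E\dim W\le\dim U_0-\gamma n^2/2$. Evaluating at $2n$ random points shows that $\HH(T\bmod W\mid P_j)=O(n^{5/2})$. So revealing $P_j$ and $T\bmod W$ costs $o(n^3)$ entropy. Some outcome leaves a large subfamily and has $\dim W\le\dim U_0-\gamma n^2/4$. This contradicts the choice of $U_0$. \eproof

\section{An extremal minor}\label{s4}

\subsection{Minors}

Let $\Gamma=G+T(x)$, with $T\in\cF_0$ and $x\in V$ uniform. A {\it minor} consists of the following data:
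\begin{itemize}
\item a frame $E$ of either type and of size $s\le n$;
\item a subspace $\widehat U\subseteq U_0$, and a linear map $\pi$ from $\widehat U$ onto a space $U$ of forms on $E$;
\item for each form $g$ on the original frame, a form $\phi_g$ on $E$ and a subspace $K_g\subseteq E_1$.
\end{itemize}
We require:
\begin{itemize}
\item[(M1)] $\phi_{g+u}=\phi_g+\pi(u)$ and $K_{g+u}=K_g$ for all $u\in\widehat U$.
\item[(M2)] If $g$ is nondegenerate, then $\phi_ga\ne0$ for all nonzero $a\in K_g$.
\item[(M3)] For some $\rho=o(n)$, we have ${\rm codim}\,K_\Gamma\le\rho$ with probability at least $p^{-\rho}$.
\end{itemize}
Call $g$ {\it good} if it is nondegenerate and ${\rm codim}\,K_g\le\rho$. The radical of $\phi_g$ then has dimension at most $\rho$ in each side. We allow $\rho$ to grow from step to step, as long as it stays $o(n)$.

The original frame, with $U=U_0$, $\phi_g=g$ and $K_g=E_1$, is a minor. Replacing $\widehat U$ by a subspace gives a minor.

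A second operation is a Schur complement, which we call {\it pinning} a subspace $C$. Here $C$ must meet both sides in the same dimension. The new frame is $E/C$, the new space is $U_C$, and $\widehat U$ is replaced by $\pi^{-1}(U_C)$. For each $g$ write $C=C_g\oplus C'_g$, where $C_g$ is the radical of $\phi_g|_C$. Choose a complement $D_g$ of $C_g$ in the $\phi_g$-orthogonal space of $C'_g$. Make these choices depend only on $\phi_g|_{C\times E}$. Identify $D_g$ with $E/C$ and put
\[ \phi'_g=\phi_g|_{D_g},\qquad K'_g=\{a\in D_g\cap K_g:\phi_g(a,C_g)=0\}. \]
Then (M1) and (M2) hold, and ${\rm codim}\,K'_g\le{\rm codim}\,K_g+\dim C_g$. So we obtain a minor if $\dim C_\Gamma=o(n)$ with probability $\Omega(1)$, given that $\Gamma$ is good.

Let $\lambda$ be the supremum of $\lim e(U)/(ns)$ over all minors with $s=\Omega(n)$. By (\ref{bad}), $\lambda>0$. Every minor satisfies
\begin{equation}\label{max} e(U)\le\lambda ns+o(n^2). \end{equation}
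Since $e(U)\le s^2$, the diagonal argument shows that the supremum is attained. It also shows that among the minors attaining it, one has the least value of $\lim s/n$. We fix such an {\it extremal} minor and denote it by $(E,U)$. Its size satisfies $s\ge\lambda n-o(n)$. From now on, implied constants may depend on $\lambda$.

\subsection{Zero blocks}

\begin{lemma}\label{noblock}
For each $\varepsilon>0$ there is $\eta>0$ with the following property. If $F,F'$ lie in opposite sides of $E$, both have dimension at least $\varepsilon n$, and $\dim F+\dim F'\ge s$, then $\dim U|_{F\times F'}>\eta n^2$.
\end{lemma}
\bproof Otherwise the diagonal argument gives such a pair with $\dim U|_{F\times F'}=o(n^2)$. Shrinking $F$, $F'$ and $\widehat U$, we may assume that $U(F,F')=0$, $\dim F'=\alpha$ and $\dim F=s-\alpha$, both of order $n$. The minor remains extremal. Consider the ranks of $\phi_\Gamma$ on $F\times(F+F')$ and on $F'\times(F+F')$. We distinguish two cases by the median of the smaller rank, given that $\Gamma$ is good.

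{\it Case 1: the median is at least $cn$ for some $c>0$.} Let $m=\lfloor\mu n\rfloor$ with $0<\mu<\min(c/4,\lambda)$. Take uniform vectors $a_1,\dots,a_m\in F$ and $b_1,\dots,b_m\in F'$, spanning $A$ and $A'$. Put $C=A+A'$.

Fix $g$ for which both ranks are at least $cn$. Consider a nontrivial combination $v$ of these $2m$ vectors. If it involves both the $a_i$ and the $b_i$, then $v$ is uniform in $F+F'$. Except with probability $2p^{-cn}$, it is then orthogonal to neither $F$ nor $F'$. So it is orthogonal to $C$ with probability $O(p^{-2m})$. If $v$ involves only one of the two sets, this probability is $O(p^{-m})$ for the same reason. Hence the expected cardinality of the radical of $\phi_g|_C$ is $O(1)$. So for some choice of the vectors, pinning $C$ gives a minor of size $s-\kappa m$.

We bound $d_U(j)$ on the side containing $F$; the other side is symmetric. In type 2 we may assume $\alpha\le s/2$. If $j\le\alpha$, take a generic $D$ of dimension $j$. For $u\in U_D$, the functionals $uA'$ vanish on $F+D$. The functionals $uA$ vanish on $F'$, and in type 2 also on $D$. Therefore
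\[ d_U(j)\le d_{U_C}(j)+m(s-\kappa j). \]
If $j>\alpha$, take for $D$ the sum of $A$ and a generic subspace of dimension $j-m$. This gives $d_U(j)\le d_{U_C}(j-m)+m^2$. In both cases a comparison with $b(s,j)$ gives $e(U)\le e(U_C)+m^2$. This contradicts (\ref{max}), because $\mu<\lambda$.

{\it Case 2: the median is $o(n)$.} Exchanging names if necessary, $\phi_\Gamma$ has rank $o(n)$ on $F'\times(F+F')$ with conditional probability at least $1/4$. In type 1 we may take $F'\subseteq E_1$. In type 2 it follows that $\dim F'+\dim(F+F')\le s+o(n)$, since the radical of $\phi_\Gamma$ is small. After changing $F,F'$ by $o(n)$ dimensions and shrinking $\widehat U$ again, we may then assume $F'\subseteq F$. Let $D$ be a complement of $F$ in $E_2$.

We get two minors. The first has type 1 and size $\alpha$. It is obtained by restricting all forms to $F'\times D$, and replacing $K_g$ by $\{a\in F'\cap K_g:\phi_g(a,F)=0\}$. Call its space $U^1$. The second has size $s-\kappa\alpha$. It is obtained by pinning $C=F'+D$. This is allowed because, on the event above, $\phi_\Gamma$ has corank $o(n)$ on $F'\times D$ and rank $o(n)$ on $F'\times F'$.

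On the side $E_2$, for $j\le\alpha$, use a generic subspace of $D$. Counting the entries that lie in neither minor gives
\[ d_U(j)\le d_{U^1}(j)+(\alpha-j)(s-\kappa\alpha)+\tfrac{\kappa-1}2(\alpha-j)^2+d_{U_C}(0)+O(n). \]
For $j\ge\alpha$ use a subspace containing $D$, which gives $d_U(j)\le d_{U_C}(j-\alpha)$. In type 1, on the side $E_1$, use a complement of $F'$ in the same way. This gives
\[ d_U(j)\le d_{U^1}(0)+\alpha(s-\alpha-j)+d_{U_C}(j)\quad\mbox{for } j\le s-\alpha, \]
and $d_U(j)\le d_{U^1}(j-s+\alpha)$ for $j\ge s-\alpha$. In each inequality, replacing the $d$'s on the right by the corresponding $b$'s gives $b(s,j)+O(n)$. Thus $e(U)\le e(U^1)+e(U_C)+O(n)$.

By the minimality of $s$ we have $e(U^1)\le\lambda n\alpha-\Omega(n^2)$. Together with (\ref{max}) for $U_C$, this contradicts $e(U)=\lambda ns+o(n^2)$. \eproof

\subsection{Clean minors}

Put $\theta=\lambda/100$. A subspace $B$ is {\it cheap} for a space $U'$ if
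\[ 0<\dim B\le\theta n/4\quad\mbox{and}\quad c_{U'}(B)\le\theta n\dim B. \]
A minor is {\it clean} if it has no cheap subspace. It is {\it $\gamma$-close} if it arises from the extremal minor by pinning and passing to subspaces, where the total pinned dimension is at most $\gamma n$ and $\dim U-\dim U'\le\gamma n^2$.

The {\it cleaning procedure} builds a subspace $C$ as follows. It may start with $m_0$ pairs of uniform random vectors, one from each side. Then, as long as $U'_C$ has a cheap subspace in the quotient frame, it adds a lift of a basis of this subspace to $C$. Each basis vector is followed by a uniform random vector from the opposite side.

\begin{lemma}\label{clean}
Let $\gamma$ be small in terms of $\lambda$. Apply the procedure to a $\gamma$-close minor, with $m_0\le\gamma n$. With probability $1-o(1)$ it stops after $O(\gamma n)$ vectors, and pinning $C$ gives a clean $O(\gamma)$-close minor. Each fixed good form stays good with probability $1-o(1)$.
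\end{lemma}
\bproof Interrupt the procedure, at the end of a cheap subspace, once more than $\theta n/4$ basis vectors have been added. Their number $m$ is then at most $\theta n/2$. With probability $1-o(1)$ all added vectors are independent.

Fix a good $g$. Adding a vector changes the dimension of the radical of $\phi_g|_C$ by at most one. Adding a vector that is not orthogonal to this radical lowers it. After the first vector of a pair, at least half of the radical lies on the side of that vector. So once the radical has dimension at least $4\rho+4\log n$, the random partner lowers it with probability at least $1-n^{-2}$. Hence $\dim C_g=o(n)$ with probability $1-o(1)$. This proves the last claim. By Markov's inequality, pinning $C$ gives a minor with probability $1-o(1)$.

Let $U''$ be the space after the $m_0$ initial pairs, and $s''\le s$ its size. Then $e(U'')\ge e(U)-3\gamma n^2$. Fix a side, and let $m_1$ be the number of later random vectors on it. Thus $m_1=m$ in type 2. For $j\ge m_1$, use a subspace that contains these $m_1$ vectors and is otherwise generic. The other random vectors cost at most $s''-j$ dimensions each, and the cheap subspaces cost at most $\theta nm$ in total. So for $m_1\le j\le s''$,
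\[ d_{U''}(j)\le d_{U''_C}(j-m_1)+(m-m_1)(s''-j)+\theta nm. \]
For $j<m_1$ we have $d_{U''}(j)\le d_{U''}(m_1)+(m_1-j)s''$. These give $e(U'')\le e(U''_C)+\theta nm+2m^2$. The new size is at most $s-m$, so (\ref{max}) yields
\[ \lambda nm\le3\gamma n^2+\theta nm+2m^2+o(n^2). \]
Hence $m\le4\gamma n/\lambda+o(n)$, and no interruption occurred. \eproof

With $\gamma=0$ the proof gives $m=o(n)$. We may therefore assume that the extremal minor is itself clean.

\subsection{Relations of small length}

The dual of the space of all forms on a frame is spanned by the products $ab$, with $a\in E_1$ and $b\in E_2$, where $u(ab)=u(a,b)$. The {\it length} of an element $\xi$ is the least $r$ with $\xi=\sum_{i\le r}a_ib_i$. In such a shortest expression the $2r$ vectors span at least $2r-2$ dimensions. Indeed, a nondegenerate quadratic form over $\F_p$ has anisotropic part of dimension at most two. The {\it relations} of a space of forms are the elements of its annihilator.

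\begin{lemma}\label{few}
There are constants $\gamma_0>0$ and $r_0$, and $w=\Omega(n)$, with the following property. For each fixed $r\ge r_0$, a clean $\gamma_0$-close minor of size $s'$ has at most $p^{r(s'-w)}$ relations of length $r$.
\end{lemma}
\bproof Take $\gamma_0$ small, $w=\lfloor\gamma_0n/3\rfloor$ and $r_0=\lceil 3\theta/\gamma_0\rceil+1$. Let $U'$ be the space of the minor and $R$ its set of relations. Suppose that the bound fails. Choose one shortest expression $z=(a_i,b_i)_{i\le r}$ for each relation of length $r$, and let $\mathcal S$ be the set of these tuples.

{\it Step 1.} For $z\in\mathcal S$, the number of $z'\in\mathcal S$ such that the entries of $z'-z$ span exactly $l$ dimensions is
\begin{equation}\label{nb} O\bigl(p^{s'l}\min(1,p^{-\theta n(l-2)/2})\bigr). \end{equation}
To see this, write $z'=z+\sum_{j\le l}y_jv_j$, with vectors $v_j$ and independent coefficient tuples $y_j\in\F_p^{2r}$. Fix the $y_j$, for which there are $O(1)$ choices. Let $v$ be uniform, and put $Q(v)=\sum a'_ib'_i$. Then
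\[ Q(v+h)-Q(v-h)=2\sum_jh_je_j(v),\qquad e(v)=e(0)+Mv, \]
for a constant $l\times l$ matrix $M$. The vectors $e_j(0)$ satisfy at most two independent linear dependencies, because the entries of $z$ do. As $v+h$ and $v-h$ are independent for uniform $v,h$, cleanness gives
\[ \Pr(Q(v)\in R)^2\le\E\,p^{-c_{U'}(\langle e(v)\rangle)}\le\E\,p^{-\theta n\dim\langle e(v)\rangle}. \]
The span $\langle e(v)\rangle$ contains a fixed subspace of dimension at least $l-{\rm rank}\,M-2$, together with ${\rm rank}\,M$ independent uniform vectors. Since $s'\ge\theta n$, the last mean is $O(p^{-\theta n(l-2)})$. This proves (\ref{nb}).

{\it Step 2.} Draw $J=\lfloor\theta n/2\rfloor$ uniform vectors from each side, with span $A$. Two tuples as in (\ref{nb}) are congruent modulo $A$ with probability $O(p^{-(s'-J)l})$. So the class of each $z$ contains on average $O(p^{\theta n})$ members of $\mathcal S$. With probability at least $1/2$, the set $\mathcal S$ therefore meets $\Omega(|\mathcal S|p^{-\theta n})$ classes.

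Run the cleaning procedure with $m_0=3w$, taking its random vectors from these lists. By Lemma \ref{clean}, some outcome has this many classes and also gives a clean $O(\gamma_0)$-close minor. Let $U''$ be its space. If $m$ basis vectors were added, its size is $s''=s'-\kappa(3w+m)$. Factoring out these $m$ vectors merges at most $p^{\kappa rm}$ classes into one. So in the new frame, the number of tuples for which $\sum_{i\le r}a_ib_i$ is a relation of $U''$ is at least
\[ p^{r(s'-w-\kappa m)-\theta n-O(1)}\ge p^{r(s''+w)}. \]

{\it Step 3.} This number equals $p^{rs''}\sum_ap^{-c_{U''}(\langle a_1,\dots,a_r\rangle)}$. Lemma \ref{block} gives $F,F'$ with $\dim F+\dim F'\ge s''+\Omega(n)$ and $\dim U''|_{F\times F'}=o(n^2)$.

Suppose $\dim F\le\theta n/2$. Then $\dim F=\Omega(n)$, and $F'$ has codimension at most $\theta n/2$. So $F$ contains a cheap subspace, which is impossible. The same applies to $F'$. Hence both have dimension at least $\theta n/2$. Their preimages in $E$ have dimensions adding up to at least $s$, and the restriction of $U$ to them has dimension $O(\gamma_0n^2)$. For small $\gamma_0$ this contradicts Lemma \ref{noblock}. \eproof

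\section{Finding a singular matrix}\label{s5}

\subsection{A moment estimate}

Let $X'$ be a nonempty finite set. For $x\in X'$ let $\phi_x$ be a form, and let $K_x\subseteq E_1$ have codimension $\rho_x\le\rho=o(n)$. Write $K_x^\perp$ for its annihilator in $E_1^*$. Fix $c>0$. A vector $v$ is {\it sticky} if for some $y\in X'$,
\[ (\phi_x-\phi_y)v\in K_x^\perp+K_y^\perp \]
holds for a proportion at least $p^{-cn}$ of the $x\in X'$.

\begin{lemma}\label{mom}
Let $U'$ be a space of forms on a frame of size $s'=\Omega(n)$ that satisfies the conclusion of Lemma \ref{few}. Suppose that the sticky vectors span a subspace $S$ of dimension at most $s'/4$. Then for every constant $L$, the proportion of $u\in U'$ such that $\phi_x+u$ is injective on $K_x$ for all $x\in X'$ is less than $p^{-Ln}$.
\end{lemma}
\bproof For $a\in E_1$ and $b\in E_2$ put
\[ \beta(a,b)=\E_x\,p^{\rho_x}1_{K_x}(a)\,\epsilon_p^{\phi_x(a,b)}\quad\mbox{if } a,b\notin S, \]
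and $\beta(a,b)=0$ otherwise. For any form $u$ define
\[ \Psi(u)=p^{-s'}\sum_{a,b}\beta(a,b)\epsilon_p^{u(a,b)}. \]
Summing over $b\in E_2$ and over $b\in S_2=S\cap E_2$ separately gives $\Psi=Y-Z$, where
\begin{align*}
Y&=\E_x\,p^{\rho_x}\,\#\{a\in K_x\setminus S:(\phi_x+u)a=0\},\\
Z&=\E_x\,p^{\rho_x-s'}|S_2|\,\#\{a\in K_x\setminus S:(\phi_x+u)(a,S_2)=0\}.
\end{align*}
Counting solutions of linear equations shows that $Z\ge1-p^{\rho-s'/2}$ for every $u$. For the $u$ in the statement $Y=0$, so $|\Psi(u)|\ge1/2$.

Let $t$ be a large even constant, and write $\Psi(u)^t=\sum_\xi\sigma(\xi)\epsilon_p^{u(\xi)}$. Then
\[ \sigma(\xi)=p^{-s't}\sum_{\sum a_ib_i=\xi}\ \prod_{i=1}^t\beta(a_i,b_i). \]
The mean of $\Psi^t$ on $U'$ is the sum of $\sigma(\xi)$ over the relations of $U'$. Since $\Psi^t\ge0$, we have $|\sigma(\xi)|\le\sigma(0)$.

{\it The term $\sigma(0)$.} We have $|\beta|\le p^\rho$. Expand $|\beta|^2$ and use the definition of $S$. If either argument is fixed, the mean of $|\beta|$ over the other is at most $p^{-cn/3}$.

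Consider tuples with $\sum a_ib_i=0$ that span $l$ dimensions. Write their entries as linear forms in $l$ independent vectors; there are $O(1)$ coefficient patterns. The identity then holds formally. So the coefficients span a totally isotropic subspace of a hyperbolic space of dimension $2t$, and $l\le t$. A pattern contributes at most $p^{(l-t)s'}\E\prod|\beta(a_i,b_i)|$, where the $l$ vectors are now uniform.

If $l\le4t/5$, this is at most $p^{-s't/5+\rho t}$. Otherwise choose a maximal set $I$ of indices for which the forms $a_i,b_i$ ($i\in I$) are independent. If $|I|\ge t/10$, the mean is at most $p^{-cnt/30+\rho t}$. If $|I|<t/10$, let $N$ be the span of these forms, so that $\dim N<t/5$. Modulo $N$, each remaining pair either has a zero entry or consists of two nonzero proportional forms. Pairs of the second kind give a vanishing combination of squares with nonzero coefficients. So they span at most $t/2$ dimensions modulo $N$. Hence more than $t/10$ pairs have one entry in $N$, with their other entries independent modulo $N$. Conditioning on the forms in $N$ gives the bound $p^{-cnt/30+\rho t}$ again. Thus $\sigma(0)\le p^{-c'tn}$, with $c'>0$ independent of $t$.

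{\it Long relations.} Let $\xi$ have length $r\le t$. Its support, the least subspace in whose products it can be written, has dimension at most $2r$. If $\xi=\sum_{i\le t}a_ib_i$, then the span of the $a_i$ meets the support in dimension at least $r$. So there are $O(p^{s'(l-r)})$ choices of $(a_i)$ spanning $l$ dimensions, and each has $O(p^{s'(t-l)})$ completions $(b_i)$. Therefore $|\sigma(\xi)|\le p^{-s'r+o(n)}$.

There are at most $p^{2r_1s'}$ elements of length less than $r_1$. For $r_1\ge r_0$ we obtain
\[ \E_{u\in U'}\Psi(u)^t\le p^{2r_1s'-c'tn}+p^{-r_1w+o(n)}. \]
Choose first $r_1$ and then $t$ large in terms of $L$, and apply Markov's inequality. \eproof

\subsection{Proof of Theorem \ref{str}}

Let $\cF_1$ be the set of $T\in\cF_0$ for which $G_x=G+T(x)$ is good for the extremal minor, for a proportion at least $p^{-\rho}/2$ of all $x\in V$. By (M3) this family is large. Let $T$ be uniform in $\cF_1$.

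Fix a constant $\gamma$ that is small in terms of $\lambda$ and $\gamma_0$. Take $\tau\le\gamma$ from Lemma \ref{full}. Choose $k$ with $\tau n/2\le k\le\tau n-1$ and $h_{k-1}-h_{k+1}=O(n/\tau)$. Lemma \ref{lin} gives $W=W(P_k)\subseteq U_0$. With probability at least $0.9$, its codimension in $U_0$ is at most $11\gamma n^2$.

In that case replace $\widehat U$ by $\widehat U\cap W$, and run the cleaning procedure with $m_0=0$ and fresh randomness. With probability $1-o(1)$ this pins a subspace $C$ of dimension $O(\gamma n)$ and gives a clean $\gamma_0$-close minor. Denote its data by $\widehat U'$, $U'$, $\phi'$, $K'$, and abbreviate the subscript $G_x$ to $x$.

Put $X=x_0+\langle x_1,\dots,x_k\rangle$. The points $x_0,\dots,x_k$ are linearly independent with probability $1-o(1)$. Let $X'$ be the set of $x\in X$ for which $G_x$ is good for the new minor. By Chebyshev's inequality and the last claim of Lemma \ref{clean}, $|X'|\ge p^{k-o(n)}$ with probability $1-o(1)$. We now show that, with positive probability, the data $(\phi'_x,K'_x)_{x\in X'}$ contradict Lemma \ref{mom} with $c=\tau/6$.

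{\it Many perturbations are injective.} Condition on $P_k$, on $x_0$, on the cleaning procedure, and on $T(x_0)\bmod\widehat U'$. By Lemma \ref{lin} and (D1), the average deficiency of $T(x_0)$ in its coset of $\widehat U'$ is $O(n/\tau)$. So there is a constant $L$ such that, except with probability $0.1$, the possible values of $T(x_0)$ have density at least $p^{-Ln}$ in that coset.

Each possible value $T(x_0)+u$ is taken by a member of $\cF$ that agrees with $T$ at $x_1,\dots,x_k$. Hence $G_x+u$ is nondegenerate for all $x\in X$. By (M1) and (M2), a proportion at least $p^{-Ln}$ of the $u'\in U'$ make $\phi'_x+u'$ injective on $K'_x$ for all $x\in X'$.

{\it There are few sticky vectors.} Let $v\in E$, and let $\bar v$ be its image in $E/C$. Pull the functional $\phi'_x\bar v$ back to $E$. On $D_x+C'_x$, which has codimension $o(n)$ for $x\in X'$, it agrees with an element of $\phi_xv+\phi_xC$. Let $\Lambda_x$ be the sum of $\phi_xC$, the annihilator of $D_x+C'_x$, and the pullback of $(K'_x)^\perp$. For $x\in X'$ it has dimension $O(\gamma n)$. It depends only on $C$, $K_x$ and $\phi_x|_{C\times E}$.

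If $\bar v$ is sticky, then by the pigeonhole principle there is a functional $\omega$ with
\begin{equation}\label{st} \phi_xv\in\omega+\Lambda_x,\qquad\dim\Lambda_x=O(\gamma n) \end{equation}
for at least $p^{2k/3-o(n)}$ points $x\in X$. Among these points, $k'=\lceil k/2\rceil$ are linearly independent.

Put $m=\lfloor\theta n/4\rfloor$. Let $\mathcal E$ be the event that there exist a subspace $C$ of dimension $O(\gamma n)$, vectors $v_1,\dots,v_m$ independent modulo $C$, and functionals $\omega_i$, such that each pair $(v_i,\omega_i)$ satisfies (\ref{st}) at $k'$ independent points of $X$. There are at most $p^{O(n^2)+kk'm}$ choices for all these objects, including the points.

Condition on the points $x_0,\dots,x_k$ and on the values $T(x_i)\bmod\widehat U$. Suppose first that the $T(x_i)$ are independent and uniform in their cosets of $\widehat U$. Then $K_x$ is fixed, and $\phi_x$ is a fixed form plus $M(x)$, where $M$ is a uniform linear map from $\langle x_0,\dots,x_k\rangle$ to $U$. Fix one choice of the objects. Reveal the restriction of $M(\cdot)$ to $C$, then to $v_1$, then to $v_2$, and so on. At step $i$, the functionals $M(x)v_i$ at the $k'$ chosen points are independent and uniform on affine spaces of some dimension $d_i$. Since the extremal minor is clean,
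\[ \sum_id_i\ge c_U(\langle v_1,\dots,v_m\rangle)-c_U(C)\ge\theta nm-O(\gamma n^2). \]
So this choice succeeds with probability at most $p^{-k'(\theta nm-O(\gamma n^2))}$. As $k\le\gamma n$ and $\gamma$ is small, the union bound gives $\Pr(\mathcal E)\le p^{-k\theta nm/4}$ in the uniform model.

For the true distribution, the tuple $(T(x_0),\dots,T(x_k))$ has average deficiency $\sum_{j\le k}(\dim U_0-h_j)\le(k+1)\gamma n^2$ in its coset of $U_0^{k+1}$. By (D1) and (D2),
\[ \Pr(\mathcal E)\le\frac{(k+1)\gamma n^2+1}{k\theta nm/4}+o(1)=O(\gamma)<0.1. \]
Outside $\mathcal E$ the sticky vectors span fewer than $m$ dimensions. This is less than a quarter of the size of the new minor.

All the required events hold together with probability at least $0.7-o(1)$. Choose such an outcome for each $n$. By Lemma \ref{few}, Lemma \ref{mom} applies to it, and it contradicts the lower bound $p^{-Ln}$ found above. Hence (\ref{bad}) is impossible, and Theorem \ref{str} is proved. \eproof

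\begin{remark}
The proof gives no explicit rate for the error term. It does not decide whether the weakly regular or the non-weakly regular functions form the majority. It also leaves open the cases $p=2$ and degree at least four, where Lemma \ref{hess} fails.
\end{remark}

\begin{thebibliography}{99}
\bibitem{assv} E. Abbe, C. Sandon, V. Shashkov, M. Viazovska, Polynomial Freiman--Ruzsa, Reed--Muller codes and Shannon capacity, arXiv:2411.13493.
\bibitem{ck} C. Carlet, A. Kholosha, Results on cubic bent and weakly regular bent $p$-ary functions leading to a class of cubic ternary non-weakly regular bent functions, arXiv:2512.19313.
\bibitem{cmm} A. \c Ce\c smelio\u glu, G. McGuire, W. Meidl, A construction of weakly and non-weakly regular bent functions, arXiv:1011.6242.
\bibitem{fjl} Y. Feng, H. Jiang, G. Li, T. Li, L. Tang, A counterexample to Tokareva's conjecture on sums of two bent functions, arXiv:2610.32239.
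\bibitem{g} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices I, Amer. J. Math. 80 (1958), 614--622.
\bibitem{ggmt1} W. T. Gowers, B. Green, F. Manners, T. Tao, On a conjecture of Marton, Ann. of Math. 201 (2025), 515--549.
\bibitem{ggmt2} W. T. Gowers, B. Green, F. Manners, T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.
\bibitem{ksw} P. V. Kumar, R. A. Scholtz, L. R. Welch, Generalized bent functions and their properties, J. Combin. Theory Ser. A 40 (1985), 90--107.
\bibitem{pp} A. Polujan, A. Pott, Cubic bent functions outside the completed Maiorana--McFarland class, arXiv:1908.11271.
\bibitem{pot} V. N. Potapov, Upper bounds on the numbers of binary plateaued and bent functions, arXiv:2303.16547.
\bibitem{po} V. N. Potapov, F. \"Ozbudak, Asymptotic bounds on the numbers of certain bent functions, Cryptogr. Commun. 16 (2024).
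\bibitem{ptt} V. N. Potapov, A. A. Taranenko, Yu. V. Tarannikov, An asymptotic lower bound on the number of bent functions, arXiv:2108.00232.
\bibitem{q} R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of definition, and a question of Szechtman, Linear Algebra Appl. 434 (2011), 1580--1587.
\bibitem{rt} P. Raghavendra, N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. SODA 2012, 373--387.
\bibitem{dsp} C. de Seguins Pazzis, On the matrices of given rank in a large subspace, Linear Algebra Appl. 435 (2011), 147--151.
\end{thebibliography}

\end{document}
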